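\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\newcommand{\Si}{\Sigma}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\su}{\operatorname{SU}(2)}
\newcommand{\Sl}{\operatorname{SL}(2,\C)}
\newcommand{\Gl}{\operatorname{GL}(2,\C)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tf}{\mathcal T}
\newcommand{\Kauf}{\mathcal K}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Geodesic lengths and the independence of\\ the trace functions of multicurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Si$ be a compact orientable surface of negative Euler characteristic. Charles and March\'e proved that the multicurves of $\Si$ give a basis of the algebra of trace functions on $\Hom(\pi_1(\Si),G)/G$, for $G=\su$ and $G=\Sl$. We give a short, self-contained proof. Its main point is that, for a hyperbolic metric, the double of a well-chosen longest multicurve of a skein $x$ appears in $x^2$ without cancellation. The rest is algebra of $2\times2$ matrices.
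\end{abstract}

\section{Introduction}

A multicurve on a compact oriented surface $\Si$ defines a function on the representations of $\pi_1(\Si)$ in $\su$ or $\Sl$, by multiplying the traces of its components. Charles and March\'e \cite{cm} showed that these functions are linearly independent. The aim of this note is to give an elementary proof of their theorem, for both groups, with or without boundary.

The proof in \cite{cm} puts multicurves in Dehn coordinates and computes the extreme Fourier coefficients of their trace functions for the torus action of a pants decomposition. Other proofs go through the skein algebra $\Kauf$ at $A=-1$. By Bullock \cite{bul}, independence for $\Sl$ amounts to the absence of nilpotents in $\Kauf$. Przytycki and Sikora \cite{ps2} prove that $\Kauf$ is a domain by analysing products in Dehn--Thurston coordinates. One can also identify $\Kauf$ with the ring of the character scheme by invariant theory \cite{pro,bh,ps1}, and show that this scheme is reduced by complete intersection arguments as in \cite[\S 11]{sim}. To pass from $\Sl$ to $\su$, these last two routes need a further input, such as the irreducibility of the representation variety \cite{rbc}.

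We follow Bullock's strategy, and observe that excluding nilpotents is much easier than excluding zero divisors. Fix a hyperbolic metric. If the geodesics of two multicurves cross, every smoothing has a corner and can be shortened. So, at top length, a product of two multicurves is their disjoint union or zero, and a square cannot vanish. This replaces all the computations in coordinates.

Filtrations of $\Kauf$ by intersection numbers are used in \cite{ps2,ms}, and hyperbolic lengths of smoothings are used in \cite{ck} to study the Goldman bracket. We are not aware of an earlier use of length to exclude nilpotents. The other steps are known results, which are credited where they occur and proved in full. We take for granted only textbook facts on curves and geodesics, stated in sections \ref{sec:bracket} and \ref{sec:length}. The description of intersection numbers by Fourier coefficients, also obtained in \cite{cm}, is not addressed here.

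Section \ref{sec:bracket} recalls the construction of $\Kauf$, and section \ref{sec:length} shows that it has no nilpotents. In section \ref{sec:char} we deduce that a non-zero skein is detected by a representation in $\Sl$, and in section \ref{sec:unitary} that representations in $\su$ suffice. Section \ref{sec:end} concludes.

\subsection{Results}

Throughout, $\Si$ is a compact connected orientable surface with $\chi(\Si)<0$ and possibly empty boundary, $\pi$ is its fundamental group, and $G$ is $\su$ or $\Sl$. For $t\in\pi$, set $\chi_t([\rho])=-\tr\rho(t)$, and let $\Tf(\pi,G)$ be the complex span of these functions on $\Hom(\pi,G)/G$. Since $b+b^{-1}=\tr b$ for $b\in G$, we have
\begin{equation}\label{eq:trace}
\chi_1=-2,\qquad \chi_s\chi_t+\chi_{st}+\chi_{st^{-1}}=0,
\end{equation}
so $\Tf(\pi,G)$ is an algebra.

A \emph{multicurve} is a union of finitely many disjoint simple closed curves in the interior of $\Si$, none of which bounds a disc. Multicurves are taken up to isotopy, and the empty one is allowed. If $t_1,\dots,t_k\in\pi$ represent the components of $\ga$, we put $f_{\ga,G}=\chi_{t_1}\cdots\chi_{t_k}$.

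\begin{theo}[{\cite[Theorem 1.1]{cm}}]\label{the:main}
For $G=\su$ and for $G=\Sl$, the functions $f_{\ga,G}$, indexed by the multicurves of $\Si$, are a basis of $\Tf(\pi,G)$.
\end{theo}

\subsection{The skein algebra at $A=-1$}

Let $\Kauf$ be the complex vector space with basis the multicurves, and extend $\ga\mapsto f_{\ga,G}$ to a linear map $x\mapsto f_{x,G}$ on $\Kauf$. With the product recalled in the next section, $\Kauf$ is the Kauffman skein algebra of $\Si\times[0,1]$ at $A=-1$. We prove Theorem \ref{the:main} in the following form.

\begin{theo}\label{the:iso}
The map $\Kauf\to\Tf(\pi,G)$, $x\mapsto f_{x,G}$, is an isomorphism of algebras.
\end{theo}

\section{Diagrams and brackets}\label{sec:bracket}

This section is standard, see \cite{kau,prz,ps1}. A \emph{diagram} is a finite family of immersed unoriented closed curves in the interior of $\Si$ whose only multiple points are transverse double points, called crossings. Two homotopic diagrams are related by isotopies and by three local moves: adding or removing a curl, adding or removing a bigon, and passing a strand across a crossing \cite[\S 5]{gol}.

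A \emph{state} $\si$ of a diagram $D$ is a choice of one of the two smoothings at each crossing. It produces $o(\si)$ circles which bound discs, together with a multicurve $\ga_\si$. If $D$ has $n$ crossings, its bracket is
$$\br D=(-1)^n\sum_\si(-2)^{o(\si)}\ga_\si\in\Kauf .$$
Thus a small isolated circle counts as a factor $-2$, and if $D_0$, $D_\infty$ are the two smoothings of $D$ at one crossing, then
\begin{equation}\label{eq:skein}
\br D+\br{D_0}+\br{D_\infty}=0 .
\end{equation}

\begin{lem}\label{lem:homotopy}
The bracket of $D$ depends only on the free homotopy classes of the components of $D$.
\end{lem}

\begin{proof}
We check the three moves. A curl multiplies the bracket by $-(1-2)=1$. In the usual notation for planar tangles, a crossing equals $-(1+e)$, where $1$ and $e$ are its smoothings and $e^2=-2e$. A bigon is therefore $(1+e)^2=1$. On three strands we have $e_1e_2e_1=e_1$ and $e_2e_1e_2=e_2$, so
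$$(1+e_1)(1+e_2)(1+e_1)=1+e_1+e_2+e_1e_2+e_2e_1$$
is unchanged when $e_1$ and $e_2$ are exchanged. This is the third move.
\end{proof}

Define the product of two multicurves by $\ga\de=\br{\ga\cup\de}$, the union being in general position. Then $\br{D\cup D'}=\br D\br{D'}$ for all diagrams: smooth the self-crossings of $D$ and of $D'$, then shrink the circles bounding discs by Lemma \ref{lem:homotopy}. Hence $\Kauf$ is a commutative and associative algebra, whose unit is the empty multicurve.

For $t\in\pi$, let $\br t$ be the bracket of a loop in the class $t$. Applying \eqref{eq:skein} to two loops which cross at the base point, we get
\begin{equation}\label{eq:loops}
\br 1=-2,\qquad \br{st}=\br{ts},\qquad \br s\br t+\br{st}+\br{st^{-1}}=0 .
\end{equation}

\begin{lem}\label{lem:onto}
The map $x\mapsto f_{x,G}$ is a surjective algebra morphism from $\Kauf$ to $\Tf(\pi,G)$.
\end{lem}

\begin{proof}
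Let $f_D$ be the product of the $\chi_t$ over the components $t$ of a diagram $D$. Take a crossing $p$ as base point. Apart from components which avoid $p$, the diagrams $D$, $D_0$, $D_\infty$ consist, in some order, of a pair of loops $\{s,t\}$, the loop $st$ and the loop $st^{-1}$. By \eqref{eq:trace}, $f_D+f_{D_0}+f_{D_\infty}=0$, and a circle bounding a disc contributes a factor $-2$. Induction on the number of crossings gives $f_{\br D,G}=f_D$. The map is thus multiplicative, and it sends $\br t$ to $\chi_t$.
\end{proof}

\section{Lengths and products}\label{sec:length}

\subsection{Geodesic multicurves}

Give the interior of $\Si$ a complete hyperbolic metric without cusps. We use the following facts, see \cite[\S 1.6 and Appendix]{bus} or \cite[\S 1.2]{fm}.
\begin{itemize}
\item[-] Each non-trivial free homotopy class contains a unique closed geodesic, which is its shortest loop.
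\item[-] The components of a multicurve are non-trivial, and their geodesics are simple and pairwise equal or disjoint. The multicurve is isotopic to the corresponding union of parallel copies of these geodesics.
\end{itemize}
A multicurve $\ga$ is therefore determined by the multiplicities $m_\ga(c)\in\N$ with which it contains the simple closed geodesics $c$. In particular there are countably many multicurves.

For a finite family of loops $D$, let $\ell(D)$ be the infimum of the total lengths of the families homotopic to $D$. It is additive under unions, and $\ell(\ga)=\sum_c m_\ga(c)\ell(c)$ for a multicurve $\ga$. We say that $\ga$ \emph{occurs} in $x\in\Kauf$ if its coefficient in $x$ is not zero.

\begin{lem}\label{lem:product}
Let $\ga$ and $\de$ be multicurves. If no geodesic of $\ga$ crosses a geodesic of $\de$, then $\ga\de$ is the multicurve with multiplicities $m_\ga+m_\de$. Otherwise, every multicurve occurring in $\ga\de$ has length strictly less than $\ell(\ga)+\ell(\de)$.
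\end{lem}

\begin{proof}
In the first case $\ga$ and $\de$ can be made disjoint, and the claim is clear.

For the second case, note first that a multicurve occurring in a bracket $\br D$ has length at most $\ell(D)$. Indeed, by Lemma \ref{lem:homotopy} we may replace $D$ by a homotopic diagram of total length less than $\ell(D)+\varepsilon$. Each state is homotopic to a family of loops which runs exactly once over every edge of this diagram, so $\ell(\ga_\si)<\ell(D)+\varepsilon$.

Now suppose that geodesics $c$ of $\ga$ and $d$ of $\de$ cross at a point $p$. Write $\ga=c\,\ga'$ and $\de=d\,\de'$, and let $s,t$ be the loops $c,d$ based at $p$. By \eqref{eq:loops},
$$\ga\de=-\br{st}\,\ga'\de'-\br{st^{-1}}\,\ga'\de' .$$
The concatenations $st$ and $st^{-1}$ have length $\ell(c)+\ell(d)$, and they have a corner at $p$, so they can be strictly shortened. Each term on the right is therefore, up to sign, the bracket of a diagram $D$ with $\ell(D)<\ell(\ga)+\ell(\de)$.
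\end{proof}

\subsection{Non-vanishing of squares}

\begin{theo}\label{the:reduced}
If $x\in\Kauf$ is not zero, then $x^2\neq0$. Hence $\Kauf$ has no non-zero nilpotent element.
\end{theo}

\begin{proof}
Write $x=\sum x_\ga\ga$, and let $L$ be the largest length of a multicurve occurring in $x$. Among those of length $L$, choose $\mu$ for which $\|m_\mu\|^2=\sum_c m_\mu(c)^2$ is largest. The multicurve $\mu^2$ has multiplicities $2m_\mu$ and length $2L$.

Suppose that $\ga$ and $\de$ occur in $x$ and that $\mu^2$ occurs in $\ga\de$. Since $\ell(\ga)+\ell(\de)\leqslant 2L$, we are in the first case of Lemma \ref{lem:product}. So $m_\ga+m_\de=2m_\mu$, and $\ell(\ga)=\ell(\de)=L$. By the choice of $\mu$,
$$\|m_\ga-m_\de\|^2=2\|m_\ga\|^2+2\|m_\de\|^2-4\|m_\mu\|^2\leqslant0 ,$$
whence $\ga=\de=\mu$. The coefficient of $\mu^2$ in $x^2$ is thus $x_\mu^2\neq0$.
\end{proof}

\section{Characters of the skein algebra}\label{sec:char}

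Let $M$ be the algebra of complex $2\times2$ matrices. The next lemma is classical; see \cite{bh,bul}, and \cite{tay} for pseudo-characters in any rank. We prove it by the argument of Frobenius and Hurwitz for recognising quaternion algebras.

\begin{lem}\label{lem:pseudo}
Let $\tau:\pi\to\C$ satisfy
$$\tau(1)=2,\qquad\tau(st)=\tau(ts),\qquad\tau(s)\tau(t)=\tau(st)+\tau(st^{-1}).$$
Then $\tau=\tr\rho$ for some $\rho\in\Hom(\pi,\Sl)$.
\end{lem}

\begin{proof}
Extend $\tau$ linearly to the group algebra $\C[\pi]$. The kernel of the symmetric form $(u,v)\mapsto\tau(uv)$ is a two-sided ideal. Let $B$ be the quotient algebra. Then $\tau$ descends to $B$, and the form is non-degenerate on $B$ and on $B_0=\ker\tau$, the orthogonal complement of $1$.

The third hypothesis says that $t+t^{-1}=\tau(t)$ in $B$ for all $t\in\pi$. The linear map $u\mapsto\tau(u)-u$ therefore inverts the elements of $\pi$, so it reverses products. This gives
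$$uv+vu=\tau(uv)\qquad\text{for }u,v\in B_0 .$$
In $B_0$, squares are thus scalar, and two vectors are orthogonal exactly when they anticommute.

If $B_0\neq0$, non-degeneracy provides $u_1\in B_0$ with $u_1^2=1$. If $u_1$ does not span $B_0$, it provides $u_2\in B_0$ orthogonal to $u_1$ with $u_2^2=1$. In that case $u_3=u_1u_2$ lies in $B_0$, anticommutes with $u_1$ and $u_2$, and has square $-1$. An element of $B_0$ orthogonal to $u_1,u_2,u_3$ anticommutes with $u_1$ and $u_2$, so it commutes with $u_3$. It also anticommutes with $u_3$, so it is zero.

Hence $B$ has one of the bases $(1)$, $(1,u_1)$, $(1,u_1,u_2,u_1u_2)$. In each case
$$u_1\mapsto\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad u_2\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix}$$
defines an algebra morphism $B\to M$ under which $\tau$ becomes the trace. Let $\rho$ be the induced representation of $\pi$. Since $\rho(t)+\rho(t)^{-1}=\tr\rho(t)$, the Cayley--Hamilton theorem gives $\det\rho(t)=1$.
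\end{proof}

We deduce the case of Bullock's theorem \cite{bul} that we need, using Amitsur's proof of the Nullstellensatz \cite{ami}.

\begin{lem}\label{lem:point}
If $x\in\Kauf$ is not nilpotent, then $f_{x,\Sl}\neq0$.
\end{lem}

\begin{proof}
The localisation $\Kauf[1/x]$ is a non-zero algebra of at most countable dimension. Its quotient by a maximal ideal is a field containing $\C$. This field equals $\C$, because a transcendental element $z$ would give uncountably many linearly independent elements $1/(z-\lambda)$, $\lambda\in\C$. We obtain an algebra morphism $\varphi:\Kauf\to\C$ with $\varphi(x)\neq0$.

By \eqref{eq:loops}, the function $\tau(t)=-\varphi(\br t)$ satisfies the hypotheses of Lemma \ref{lem:pseudo}, so $\tau=\tr\rho$. The morphisms $\varphi$ and $y\mapsto f_{y,\Sl}([\rho])$ agree on the elements $\br t$, which generate $\Kauf$. Hence $f_{x,\Sl}([\rho])=\varphi(x)\neq0$.
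\end{proof}

\section{Unitary representations}\label{sec:unitary}

If $\partial\Si\neq\emptyset$, then $\pi$ is free on $n$ generators. Otherwise it has $n=2g$ generators, subject to the relation $[a_1,b_1]\cdots[a_g,b_g]=1$, where $[a,b]=aba^{-1}b^{-1}$. In both cases we identify a representation in $\Gl$ with the tuple $(r_1,\dots,r_n)\in M^n$ of the images of the generators.

\begin{lem}\label{lem:dense}
A polynomial function $P$ on $M^n$ which vanishes on $\Hom(\pi,\su)$ vanishes on $\Hom(\pi,\Sl)$.
\end{lem}

For closed surfaces this is a known consequence of irreducibility \cite{rbc}. As in that paper, we solve the surface relation for one pair of generators. Here this takes only two linear equations.

\begin{proof}
Let $\HH\subset M$ be the real span of $\su$, that is, the algebra of quaternions. We have $M=\HH\oplus i\HH$, the trace is real on $\HH$, and $\HH^*=\R_{>0}\cdot\su$.

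We first make $P$ homogeneous. Sort its monomials according to the parities of their degrees in $r_1,\dots,r_n$. Each of the resulting parts is a linear combination of the polynomials $P(\pm r_1,\dots,\pm r_n)$, so it vanishes on $\Hom(\pi,\su)$. We may thus assume that there is a single part. After multiplying its monomials by suitable powers of the $\det r_j$, which changes nothing on $\Sl^n$, we may assume that $P$ is homogeneous in each $r_j$. Rescaling the $r_j$ does not affect commutators, so $P$ now vanishes on $\Hom(\pi,\HH^*)$. We shall prove that it vanishes on $\Hom(\pi,\Gl)$.

Let $V$ be a finite-dimensional real vector space and $U$ a Zariski open subset of $V\otimes\C$. Call a regular map $\Phi:U\to\Hom(\pi,\Gl)$ a \emph{real family} if it sends $U\cap V$ into $\HH^n$. The rational function $P\circ\Phi$ then vanishes on $U\cap V$. It follows that it vanishes on $U$, since a polynomial which is zero on $V$ is zero. So it suffices to place each representation $\rho$ in a real family. In the three families below, $U$ is defined by requiring that $r_1,\dots,r_n$ be invertible.

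\smallskip
\emph{First case: $\pi$ is free.} Take $V=\HH^n$, and let $\Phi$ be the identity.

\smallskip
\emph{Second case: $\Si$ is closed, and $\rho(a_j)$ commutes with $\rho(b_j)$ for every $j$.} Two commuting elements of $M$ lie in $\C+\C p$ for some $p\in M$. So $\rho$ belongs to the real family
$$a_j=\alpha_j+\alpha'_jp_j,\qquad b_j=\beta_j+\beta'_jp_j,$$
for which $V=(\R^4\times\HH)^g$.

\smallskip
\emph{Third case: $\Si$ is closed, and one of these pairs does not commute.} After a cyclic permutation we may assume that it is the first pair. Write $a=a_1$, $b=b_1$ and $c=[a_2,b_2]\cdots[a_g,b_g]$. The relation becomes
$$ba=cab .$$
Take as parameters the matrices $a_2,b_2,\dots,a_g,b_g$ and three more matrices $y,w,z$, so that $V=\HH^{2g+1}$. With $d=c-1$, define successively
\begin{gather*}
a=\tr(dw)\,y-\tr(dy)\,w,\qquad \lambda=\tfrac12\tr a,\\
p=a-\lambda,\qquad q=ca-\lambda,\qquad b=qz+zp .
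\end{gather*}
Then $\tr(da)=0$ and $\det c=1$, so $a$ and $ca$ have the same trace and determinant. Hence $p^2$ and $q^2$ are both equal to the scalar $\lambda^2-\det a$, and $bp-qb=zp^2-q^2z=0$. This is the relation $ba=cab$. The formulas send quaternions to quaternions, so they define a real family.

It remains to find parameters which give $\rho$. Let $a,b,c,d,p,q$ now denote the matrices attached to $\rho$. As $ca=bab^{-1}$, we have $\tr(da)=0$ and $bp=qb$. As $a$ and $b$ do not commute, $d\neq0$ and $p\neq0$. Choose $w$ with $\tr(dw)=1$ and take $y=a$; this gives the matrix $a$. Since $p$ is traceless and non-zero, there is a traceless $u$ with $\tr(pu)=1$, and then $pu+up=\tr(pu)=1$. Taking $z=bu$ gives
$$qz+zp=b(pu+up)=b .\qedhere$$
\end{proof}

\section{Independence of trace functions}\label{sec:end}

\begin{proof}[Proof of Theorems \ref{the:main} and \ref{the:iso}]
By Lemma \ref{lem:onto}, only injectivity remains. Let $x\in\Kauf$ be non-zero. It is not nilpotent by Theorem \ref{the:reduced}, so $f_{x,\Sl}\neq0$ by Lemma \ref{lem:point}. Since $r^{-1}=\tr r-r$ on $\Sl$, the function $\rho\mapsto f_{x,\Sl}([\rho])$ is the restriction of a polynomial on $M^n$. By Lemma \ref{lem:dense}, this polynomial does not vanish identically on $\Hom(\pi,\su)$, that is, $f_{x,\su}\neq0$.

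The map $x\mapsto f_{x,G}$ is therefore an isomorphism for both groups, and it sends the basis of multicurves to the family $(f_{\ga,G})$.
\end{proof}

\end{document}
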